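\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\bI}{\mathbf I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[A sharp Polya-Vinogradov inequality for $GL(n)$]{Singular Gauss sums and a sharp Polya-Vinogradov inequality for $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible representation $\rho$ of $GL(n,\F_p)$, let $\cM(\rho)$ be the largest absolute value of a sum of its character over a box of integer matrices with sides at most $p$. We determine $\cM(\rho)$ up to constants depending on $n$, for every $\rho$ outside $O_n(1)$ explicit families indexed by a Dirichlet character. In each of these families the same formula holds up to a power of $\log p$ for all characters, and up to a constant for most, but it does not hold uniformly. For $n\ge2$, the maximum of $\cM(\rho)$ over non-trivial $\rho$ has order exactly $p^{n^2-n/2}$. For $n=2$, the factor $(\log p)^4$ in the inequality of Ganguly and Rajan is removed when $\dim\rho>1$, and is reduced to $(\log p\log\log p)^2$ when $\dim\rho=1$.
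\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $\chi$ a non-trivial character of $\F_p^*$. Write $\cM(\chi)$ for the largest absolute value of a sum of $\chi$ over an interval. The inequalities of Schur and of Polya and Vinogradov say that
\begin{equation}\label{pv}
\sqrt p\ll \cM(\chi)\ll\sqrt p\log p .
\end{equation}

Now let $\rho$ be an irreducible complex representation of $GL(n,\F_p)$, of dimension $d(\rho)$. Its character $\chi_\rho$, extended by zero to singular matrices, gives a periodic function on $M(n,\Z)$. In this paper an \emph{interval} is a set of at most $p$ consecutive integers. A \emph{matrix interval} $\bI=\prod I_{uv}$ is the set of integer matrices whose $(u,v)$ entry lies in a given interval $I_{uv}$, for all $u,v$. Put
\[
S(\rho,\bI)=\sum_{A\in\bI}\chi_\rho(A),\qquad \cM(\rho)=\max_{\bI}|S(\rho,\bI)|.
\]
Ganguly and Rajan \cite[Theorem 1.4]{GR} proved that, for $n=2$ and non-trivial $\rho$,
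\begin{equation}\label{gr}
\cM(\rho)\ll d(\rho)p^2(\log p)^4 .
\end{equation}
Later work of Fouvry and Shparlinski \cite{FS} and of Fouvry, Shparlinski and Xi \cite{FSX} finds cancellation in characters of the determinant and the discriminant of $2\times2$ matrices in boxes of side $p^{1/8+\varepsilon}$. It does not affect the uniform bound \eqref{gr}. Our aim is to find the true size of $\cM(\rho)$ for every $n$. All implied constants depend at most on $n$, unless indicated.

\subsection{A sharp $GL(n)$ Polya-Vinogradov bound}
By Green's classification (see \S2), $\rho$ corresponds to a pair $(\sigma,\lambda)$. Here $\lambda=(\lambda_1\ge\dots\ge\lambda_l>0)$ is a partition of some $k$ with $0\le k\le n$, and $\sigma$ is an irreducible representation of $GL(m,\F_p)$, $m=n-k$, whose cuspidal support does not contain the trivial character of $\F_p^*$. The trivial representation has $\lambda=(n)$ and the Steinberg representation has $\lambda=(1^n)$.

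\begin{definition}
For $0\le r\le l$ put $j_r=\lambda_1+\dots+\lambda_r$ and
\[
\theta_r=\lambda_1^2+\dots+\lambda_r^2+\frac{j_r(j_r+1)}2-nj_r .
\]
Let $\theta(\rho)=\max_r\theta_r$ and
\[
\Gamma(\rho)=d(\rho)\,p^{(n^2-k)/2+\theta(\rho)} .
\]
We call $\rho$ \emph{exceptional} if $m\ge1$, $\sigma=\chi\circ\det$ for a (necessarily non-trivial) character $\chi$ of $\F_p^*$, and $\theta(\rho)=\theta_l$.
\end{definition}

Thus the exceptional representations form $O(1)$ families, in each of which $m$ and $\lambda$ are fixed and $\chi$ varies. They number $O(p)$, out of about $p^n$ representations. Write $\Delta(\chi)=\cM(\chi)/\sqrt p$, so that $1\ll\Delta(\chi)\ll\log p$.

\begin{theorem}\label{main}
Let $\rho=(\sigma,\lambda)$ be an irreducible representation of $GL(n,\F_p)$.
\begin{enumerate}
\item If $\rho$ is not exceptional, then
\[
\cM(\rho)\asymp\Gamma(\rho).
\]
\item If $\rho$ is exceptional, with $\sigma=\chi\circ\det$, then
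\[
\Gamma(\rho)\Delta(\chi)^m\ll\cM(\rho)\ll\Gamma(\rho)(\log p)^{n^2}.
\]
If moreover $m=1$, then $\cM(\rho)\asymp\Gamma(\rho)\Delta(\chi)$.
\item In each exceptional family, and for every $T\ge1$, we have
\[
\Gamma(\rho)\ll\cM(\rho)\ll T^{n^2}\Gamma(\rho)
\]
for all but $O(pe^{-T})$ characters $\chi$.
\end{enumerate}
\end{theorem}

In contrast with the case $n=1$, the worst case is a pure power of $p$.

\begin{corollary}\label{uniform}
For $n\ge2$, the maximum of $\cM(\rho)$ over the non-trivial irreducible representations of $GL(n,\F_p)$ is $\asymp p^{n^2-n/2}$.
\end{corollary}

For $n=2$ we improve \eqref{gr} for every $\rho$. Let $I_{\chi,1}$ be the principal series representation induced from the characters $\chi$ and $1$.

\begin{theorem}\label{main2}
Let $\rho$ be a non-trivial irreducible representation of $GL(2,\F_p)$.
\begin{enumerate}
\item If $\rho=\chi\circ\det$, then $p\,\cM(\chi)^2\ll\cM(\rho)\ll p^2(\log p\log\log p)^2$.
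\item If $\rho=I_{\chi,1}$, then $\cM(\rho)\asymp p^2\cM(\chi)\ll p^{5/2}\log p$.
\item In all other cases $\cM(\rho)\asymp d(\rho)p^2\asymp p^3$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks}

\noindent 1. If $k=0$ and $d(\rho)>1$, then $\cM(\rho)\asymp d(\rho)p^{n^2/2}$, as \eqref{gr} would suggest. For $n\ge3$ this is not an upper bound in general, even up to logarithms. Indeed, $\lambda=(n-1,1)$ gives
\[
\cM(\rho)\asymp p^{n^2-n+1}\asymp d(\rho)p^{n^2/2}\cdot p^{(n-2)^2/2}.
\]

\noindent 2. No exceptional family can be moved into part (1) of Theorem \ref{main}. Let $\chi$ be the Legendre symbol. Bateman, Chowla and Erd\H os \cite{BCE} showed that $L(1,\chi)\gg\log\log p$ for infinitely many primes $p\equiv3\pmod 4$. Dirichlet's formula $\sum_{0<x<p/2}\chi(x)=(2-\chi(2))\sqrt p\,L(1,\chi)/\pi$ and part (2) then give $\cM(\rho)\gg\Gamma(\rho)(\log\log p)^m$ for these primes.

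\subsection{Singular non-abelian Gauss sums}
Write $e(x)=e^{2\pi ix}$ and $e_p(x)=e(x/p)$. For $B\in M(n,\F_p)$, let
\[
G(\rho,B)=\sum_{A\in GL(n,\F_p)}\rho(A)e_p(\tr AB).
\]
For invertible $B$ this equals $g(\rho)\rho(B)^{-1}$ with a scalar $g(\rho)$, and Kondo \cite{Ko} proved that
\begin{equation}\label{kondo}
|g(\rho)|=p^{(n^2-k)/2}.
\end{equation}
The extra factor $p^{\theta(\rho)}$ in $\Gamma(\rho)$ comes from singular $B$.

Every $B$ is conjugate to $B_0\oplus J_\mu$, where $B_0$ is invertible and $J_\mu$ is the nilpotent Jordan matrix with block sizes given by a partition $\mu$. We call $\mu$ the \emph{type} of $B$. We use the notation of \cite{Mac}, with $t=1/p$. Thus $\kappa'$ is the conjugate of a partition $\kappa$, the $c^\lambda_{\kappa\nu}$ are the Littlewood--Richardson coefficients, $\mathsf n(\mu)=\sum(i-1)\mu_i$, and $b_\mu(t)=\prod_i\prod_{a=1}^{m_i}(1-t^a)$, where $m_i$ is the multiplicity of $i$ in $\mu$. Define polynomials $z_{\mu\kappa}$ by expanding the Hall--Littlewood functions in Schur functions:
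\[
P_\mu(x;t)=\sum_\kappa z_{\mu\kappa}(t)s_\kappa(x).
\]

\begin{theorem}\label{sgs}
Let $\rho=(\sigma,\lambda)$, and let $B$ be conjugate to $B_0\oplus J_\mu$ with $|\mu|=j$. Then
\begin{equation}\label{formula}
\tr G(\rho,B)=g(\rho)(-p)^jp^{\mathsf n(\mu)}b_\mu(t)
\sum_{|\kappa|=j}\ \sum_{|\nu|=k-j}c^\lambda_{\kappa\nu}\,z_{\mu\kappa'}(t)\,
\overline{\chi_{(\sigma,\nu)}(B_0)}.
\end{equation}
In particular, the trace vanishes if $j>k$.
\end{theorem}

The vanishing for $k=0$ goes back to Macdonald \cite{Mac80}, and the case $n=2$ is treated in \cite{GR}. An explicit evaluation of the singular sums by Gorodetsky and Zelingher is announced and summarized in \cite{Z}. We therefore claim no priority for Theorem \ref{sgs}. We include a short proof because we need this particular form.

\subsection{Some general remarks}\

\noindent 1. For an individual exceptional $\rho$ with $m\ge2$, we determine $\cM(\rho)$ only up to a power of $\log p$. For $n\le4$ the only such representations are the characters $\chi\circ\det$.

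\noindent 2. A box with sides at most $cp$ is a disjoint union of at most $\lceil c\rceil^{n^2}$ matrix intervals. Hence all our upper bounds apply to it, and in particular to the matrices with entries in $[-x,x]$ when $x\ll p$.

\subsection{Main ideas behind the proofs and the structure of the paper}
After preliminaries in \S2, we prove Theorem \ref{sgs} in \S3. A convexity argument then shows that the largest traces have size $\Gamma(\rho)$ and identifies where they occur. They are attained at matrices with entries $0$ and $1$, which gives the lower bounds.

Completing the sum and taking absolute values costs one logarithm for each entry. In \S4 we show that there is no such loss if the Fourier transform is constant, outside boundedly many points, on every line parallel to an axis. The dominant part of $\tr G(\rho,B)$ has this property unless $\rho$ is exceptional. In the exceptional case a character of a linear function may appear in place of the constant, and a fourth moment over $\chi$ controls it. The characters $\chi\circ\det$ of $GL(2)$ need a different argument, which is given in \S5.

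\section{Conjugacy classes and representations of $GL(n,\F_p)$}

\subsection{Invariant functions}
Let $\mathcal C_a$ be the space of conjugation invariant functions on $M(a,\F_p)$, and let $\mathcal C=\bigoplus_{a\ge0}\mathcal C_a$. For $f\in\mathcal C_a$ and $f'\in\mathcal C_b$, put
\[
(f\circ f')(A)=\sum_Wf(A|_W)f'(A|_{\F_p^{a+b}/W}),
\]
where $W$ runs over the $A$-stable subspaces of dimension $a$. This makes $\mathcal C$ the Hall algebra of finite modules over the polynomial ring over $\F_p$, which is commutative and associative \cite[Ch.~II]{Mac}. On characters extended by zero, the product is parabolic induction. If $f$ is supported on invertible matrices and $f'$ on nilpotent ones, then $(f\circ f')(B_0\oplus J_\mu)$ is $f(B_0)f'(J_\mu)$ when the sizes match, and is zero otherwise.

Let $\Lambda$ be the ring of symmetric functions with complex coefficients. By \cite[III (3.4)]{Mac}, there is a ring homomorphism $\iota:\Lambda\to\mathcal C$ which sends $P_\mu(x;t)$ to $p^{\mathsf n(\mu)}$ times the indicator function of the class of $J_\mu$. We have $z_{\mu\mu}=1$, and $z_{\mu\kappa}=0$ unless $\kappa\le\mu$ in the dominance order \cite[III.2]{Mac}.

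Define $q_a\in\Lambda$ by $\sum_a q_ay^a=\prod_i(1-tx_iy)/(1-x_iy)$, and put $S_\kappa=\det(q_{\kappa_i-i+j})$. The Cauchy identities of \cite[III.4]{Mac} give
\[
\sum_\kappa S_\kappa(x)s_\kappa(y)=\sum_\mu b_\mu(t)P_\mu(x;t)P_\mu(y;t).
\]
Comparing coefficients of $s_\kappa(y)$, we obtain
\begin{equation}\label{Skappa}
\iota(S_\kappa)(J_\mu)=p^{\mathsf n(\mu)}b_\mu(t)z_{\mu\kappa}(t).
\end{equation}

\subsection{Irreducible representations}
We recall the following facts from \cite{G} and \cite[Ch.~IV]{Mac}. The unipotent characters $\chi^\lambda$ are real valued, $\chi^{(a)}$ is the trivial character of $GL(a,\F_p)$, and $s_\lambda\mapsto\chi^\lambda$ is a ring homomorphism $\Lambda\to\mathcal C$. The irreducible characters are exactly the products
\[
\chi_{(\sigma,\lambda)}=\chi_\sigma\circ\chi^\lambda,
\]
with $(\sigma,\lambda)$ as in \S1.1, each occurring once. Write $\|\lambda\|^2=\sum\lambda_i^2$. The degree formula gives
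\begin{equation}\label{dim}
d(\sigma,\lambda)\asymp d(\sigma)p^{(n^2-m^2-\|\lambda\|^2)/2},\qquad d(\rho)\ll p^{n(n-1)/2}.
\end{equation}
The second bound is attained by the cuspidal representations, and these have $k=0$ when $n\ge2$. Finally, $d(\sigma,\lambda)=1$ only for the trivial representation, or when $\lambda$ is empty and $\sigma=\chi\circ\det$.

\subsection{Character values}
We need a weak form of a theorem of Gluck \cite{Gl}, for which we give a direct proof.

\begin{lemma}\label{gluck}
Let $\pi$ be an irreducible representation of $G=GL(s,\F_p)$ of dimension $d>1$, where $s\le n$. If $g\in G$ is not scalar, then $\chi_\pi(g)\ll dp^{-1/(2n^2)}$.
\end{lemma}

\begin{proof}
For $s=2$, the character table gives $|\chi_\pi(g)|\le2$ and $d\ge p-1$. Let $s\ge3$. The conjugates of the subgroup of matrices $\bigl(\begin{smallmatrix}1_{s-1}&*\\0&1\end{smallmatrix}\bigr)$ generate $SL(s,\F_p)$, so some non-trivial character of this subgroup occurs in $\pi$. These characters are permuted transitively by $GL(s-1,\F_p)$, whence $d\ge p^{s-1}-1$. An element $y$ with distinct eigenvalues has a centralizer of order at most $p^s$, so that
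\begin{equation}\label{regular}
|\chi_\pi(y)|\le p^{s/2}\ll dp^{-1/2}.
\end{equation}

Let $C$ be the conjugacy class of $g$ over $\overline{\F}_p$, and put $N=n^2$. The Zariski closures of the sets $(g^{-1}C)^i=g^{-i}C^i$ form an increasing chain of irreducible subvarieties of $SL(s)$, which is stationary from $i=N$ on. The limit is the closed subgroup generated by the commutators $g^{-1}xgx^{-1}$. It is connected, normal and non-trivial, so it is $SL(s)$. Thus $C^N$ is dense in $g^NSL(s)$, and contains an element with distinct eigenvalues.

It follows that the discriminant of the characteristic polynomial of $\prod_{i=1}^Nx_ig\operatorname{adj}(x_i)$ is a non-zero polynomial of bounded degree in the entries of the $x_i$. It vanishes on a proportion $O(1/p)$ of $G^N$. By Schur's lemma and \eqref{regular},
\[
\Bigl(\frac{\chi_\pi(g)}d\Bigr)^N=\frac1{d|G|^N}\sum_{x_1,\dots,x_N\in G}\chi_\pi\Bigl(\prod_{i=1}^Nx_igx_i^{-1}\Bigr)\ll p^{-1/2}.\qedhere
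\]
\end{proof}

\section{Singular Gauss sums}

\subsection{Proof of Theorem \ref{sgs}}
For $f\in\mathcal C_a$ define
\[
\cF f(B)=p^{-a(a-1)/2}\sum_{A\in M(a,\F_p)}f(A)e_p(\tr AB).
\]
It is well known that $\cF(f\circ f')=\cF f\circ\cF f'$; see \cite{Le}. To check this, fix $W$ and sum over the matrices $A$ which stabilize it. The sum over the off-diagonal block is $p^{ab}$ if $B$ stabilizes $W$, and is zero otherwise.

By \eqref{kondo}, the invertible $B$ contribute $p^{m^2}|GL(m,\F_p)|$ to $\sum_B|\tr G(\sigma,B)|^2$. By Parseval's formula this is the whole sum. Hence
\begin{equation}\label{Fsigma}
\cF\chi_\sigma=p^{-m(m-1)/2}g(\sigma)\overline{\chi_\sigma}
\end{equation}
on all of $M(m,\F_p)$.

To compute $\cF\chi^\lambda$, let $\mathbf 1_a\in\mathcal C_a$ be the constant function $1$, and let $\mathsf e_a=P_{(1^a)}$ be the elementary symmetric function. Thus $\iota(\mathsf e_a)$ is $p^{a(a-1)/2}$ times the indicator function of the zero matrix. Consider the power series over $\mathcal C$
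\[
H(y)=\sum_a\chi^{(a)}y^a,\qquad U(y)=\sum_a\mathbf 1_ay^a,\qquad E(y)=\sum_a\iota(\mathsf e_a)y^a .
\]
M\"obius inversion on the subspaces of $\ker A$ gives $H(y)=E(-y)U(y)$. Directly from the definition, $\cF E(y)=U(y)$ and $\cF U(y)=E(py)$. Therefore $\cF H(y)=H(-y)E(py)/E(y)$. Since $\sum_a\chi^{(1^a)}y^a=1/H(-y)$, we get
\[
\sum_a\cF\chi^{(1^a)}y^a=\frac1{H(y)}\cdot\frac{E(-y)}{E(-py)}
=\Bigl(\sum_a(-1)^a\chi^{(1^a)}y^a\Bigr)\Bigl(\sum_bp^b\iota(q_b)y^b\Bigr).
\]
We claim that
\begin{equation}\label{Flambda}
\cF\chi^\lambda=\sum_{\kappa,\nu}c^\lambda_{\kappa\nu}(-1)^{|\nu|}p^{|\kappa|}\,\chi^\nu\circ\iota(S_{\kappa'}).
\end{equation}
Indeed, the comultiplication $s_\lambda\mapsto\sum c^\lambda_{\kappa\nu}s_\nu\otimes s_\kappa$ is a ring homomorphism, and so is $s_\kappa\mapsto S_{\kappa'}$, by the dual Jacobi--Trudi formula. Thus both sides of \eqref{Flambda} are the values at $s_\lambda$ of ring homomorphisms $\Lambda\to\mathcal C$. We have just shown that these agree on the generators $\mathsf e_a$.

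Multiply \eqref{Fsigma} by \eqref{Flambda} and evaluate at $B_0\oplus J_\mu$, using \eqref{Skappa}. This gives \eqref{formula} with some constant independent of $B$ in place of $g(\rho)$. The case $j=0$ shows that the constant is $g(\rho)$. \qed

\begin{remark}
For $n=2$ we recover the values in Theorem 1.8 of the arXiv version of \cite{GR}, except that $\tr G(I_{\chi,1},J_{(2)})=0$. This value is forced, since $J_{(2)}$ is conjugate to its non-zero multiples and $I_{\chi,1}$ has a non-trivial central character. The difference does not affect \eqref{gr}.
\end{remark}

\subsection{The largest Gauss sums}
Call an index $r$ \emph{extremal} if $\theta_r=\theta(\rho)$. Put
\[
\mu^{(r)}=(\lambda_1,\dots,\lambda_r)',\qquad \rho_r=(\sigma,(\lambda_{r+1},\dots,\lambda_l)).
\]
Let $F_r(B)=\overline{\chi_{\rho_r}(B_0)}/d(\rho_r)$ if $B$ has type $\mu^{(r)}$, and $F_r(B)=0$ otherwise.

\begin{proposition}\label{large}
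There are numbers $C_r$, indexed by the extremal $r$, such that
\begin{equation}\label{Cr}
|C_r|\asymp d(\rho_r)\,p^{(n^2-k+j_r+\lambda_1^2+\dots+\lambda_r^2)/2}\asymp\Gamma(\rho)
\end{equation}
and, for all $B$,
\[
\tr G(\rho,B)=\sum_{r\ \mathrm{extremal}}C_rF_r(B)+O(\Gamma(\rho)p^{-1/2}).
\]
If $B$ has type $\mu^{(r)}$ with $r$ extremal, then $\tr G(\rho,B)=C_rF_r(B)$ exactly.
\end{proposition}

\begin{proof}
We have $j+\mathsf n(\mu)=(j+\|\mu'\|^2)/2$, $b_\mu(t)\asymp1$ and $z_{\mu\kappa'}(t)\ll1$. By \eqref{dim}, the term of \eqref{formula} indexed by $(\kappa,\nu)$ is therefore $O(|g(\rho)|d(\rho)p^{\vartheta})$, where
\[
\vartheta=\frac{j(j+1)}2-nj+\frac{\|\mu'\|^2+\|\lambda\|^2-\|\nu\|^2}2 .
\]
Suppose that the term is non-zero. Then $\mu'\le\kappa$, so $\|\mu'\|^2\le\|\kappa\|^2$, with equality only if $\mu'=\kappa$. Also $c^\lambda_{\kappa\nu}\ne0$. This implies that $\kappa_i\le\lambda_i$ for all $i$, and that $\lambda-\kappa$ is a weight of the irreducible representation of $GL(n,\mathbb C)$ with highest weight $\nu$. Hence $\|\nu\|^2\ge\sum(\lambda_i-\kappa_i)^2$, and so
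\[
\vartheta\le\Phi(\kappa):=\sum_{i=1}^l\lambda_i\kappa_i+\frac{|\kappa|(|\kappa|+1)}2-n|\kappa| .
\]

Consider $\Phi$ on all integer vectors with $0\le\kappa_i\le\lambda_i$. It is strictly convex in each coordinate, so every maximizer has $\kappa_i\in\{0,\lambda_i\}$ for all $i$. A maximizer which is a partition is thus of the form $(\lambda_1,\dots,\lambda_r)$. Such a maximizer exists, because for fixed $|\kappa|$ the sum $\sum\lambda_i\kappa_i$ is largest when the rows are filled from the top. Since $\Phi(\lambda_1,\dots,\lambda_r)=\theta_r$, we conclude that $\max\Phi=\theta(\rho)$.

Consequently $\vartheta\le\theta(\rho)-1/2$, unless $\kappa=\mu'=(\lambda_1,\dots,\lambda_r)$ with $r$ extremal. In that case $\lambda/\kappa$ is the diagram of $(\lambda_{r+1},\dots,\lambda_l)$. So $\nu$ is this partition, $c^\lambda_{\kappa\nu}=z_{\mu\kappa'}=1$ and $\vartheta=\theta_r$. The term is then $C_rF_r(B)$, where
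\[
C_r=g(\rho)(-p)^jp^{\mathsf n(\mu)}b_\mu(t)d(\rho_r)
\]
satisfies \eqref{Cr}. Finally, if $\mu=\mu^{(r)}$, the conditions $\kappa\ge\mu'$ and $\kappa_i\le\lambda_i$ force $\kappa=\mu'$, so there is no other term.
\end{proof}

\section{Proof of the $GL(n)$ Polya-Vinogradov theorem}

\subsection{Completion}
Put $N=n^2$. For $b\in\F_p$, let $|b|$ be the least absolute value of a representative, and let $\la b\ra=\max(1,|b|)$. For an interval $I$ put $w_I(b)=p^{-1}\sum_{x\in I}e_p(-bx)$. Then $\sum_bw_I(b)e_p(bx)$ is the indicator function of $I$ modulo $p$, and
\begin{equation}\label{w}
|w_I(b)|\le\la b\ra^{-1},\qquad \sum_bw_I(b)\in\{0,1\}.
\end{equation}
If $I=[x_0,x_1)$ and $b\ne0$, then
\begin{equation}\label{w2}
w_I(b)=v(b)\bigl(e_p(-bx_0)-e_p(-bx_1)\bigr),\qquad v(b)=\frac1{p(1-e_p(-b))}.
\end{equation}
We set $v(0)=0$. For a function $F$ on $M(n,\F_p)$ write
\[
\Sigma(F,\bI)=\sum_BF(B)\prod_{u,u'}w_{I_{uu'}}(b_{u'u}).
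\]
Fourier inversion gives $S(\rho,\bI)=\Sigma(\tr G(\rho,\cdot),\bI)$, and \eqref{w} gives
\begin{equation}\label{trivial}
\Sigma(F,\bI)\ll\|F\|_\infty(\log p)^N.
\end{equation}
By Proposition \ref{large}, therefore,
\begin{equation}\label{reduce}
S(\rho,\bI)\ll\Gamma(\rho)\Bigl(1+\sum_{r\ \mathrm{extremal}}|\Sigma(F_r,\bI)|\Bigr).
\end{equation}
In particular $\cM(\rho)\ll\Gamma(\rho)(\log p)^N$ for every $\rho$.

\subsection{Lower bounds}
On an interval, $e_p(x)$ is a linear combination of indicator functions of subintervals, with coefficients of total absolute value at most $1+2\pi$. Hence, if all entries of $B$ are $0$ or $1$,
\begin{equation}\label{twist}
\sum_{A\in\bI}\chi_\rho(A)e_p(\tr AB)\ll\cM(\rho).
\end{equation}
Take all the intervals of length $p$, and $B=1_{n-j_r}\oplus J_{\mu^{(r)}}$ with $r$ extremal. The left side is then $C_r$. Thus $\cM(\rho)\gg\Gamma(\rho)$ for every $\rho$.

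Now let $\rho$ be exceptional. Take $B=0_m\oplus J_{\lambda'}$. Let $I_{11}=\dots=I_{mm}=I$ be an interval on which $\cM(\chi)$ is attained, and let the other intervals have length $p$. The left side of \eqref{twist} is
\[
\sum_{b_1,\dots,b_m}\tr G\bigl(\rho,\operatorname{diag}(b_1,\dots,b_m)\oplus J_{\lambda'}\bigr)\prod_iw_I(b_i)
=C_l\Bigl(\sum_b\overline\chi(b)w_I(b)\Bigr)^m .
\]
Here we used Proposition \ref{large} when all $b_i\ne0$, and the vanishing for $j>k$ otherwise. If $G(\chi)=\sum_x\chi(x)e_p(x)$, then for every $c\in\F_p$
\begin{equation}\label{abelian}
\sum_b\overline\chi(b+c)w_I(b)=G(\chi)^{-1}\sum_{x\in I}\chi(x)e_p(cx).
\end{equation}
Taking $c=0$, we obtain $\cM(\rho)\gg\Gamma(\rho)\Delta(\chi)^m$.

\subsection{A general estimate for box sums without logarithms}
Number the entries of $B$ as $b_1,\dots,b_N$, and the corresponding weights as $w_1,\dots,w_N$. A \emph{line in direction $i$} is obtained by fixing all entries except $b_i$. Let $\E_i$ be the operator of averaging over $b_i\in\F_p$. We use the Hoeffding decomposition
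\[
F=\sum_{S\subseteq\{1,\dots,N\}}F_S,\qquad F_S=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i\,F .
\]
The function $F_S$ depends only on $b_S=(b_i)_{i\in S}$. So \eqref{w} gives
\begin{equation}\label{hoeff}
|\Sigma(F,\bI)|\le\sum_S\Bigl|\sum_{b_S}F_S(b_S)\prod_{i\in S}w_i(b_i)\Bigr| .
\end{equation}
The following property is immediate from the definition.

\smallskip
\noindent$(*)$ \emph{If $i\in S$, the restriction of $F_S$ to a line in direction $i$ is a linear combination of the restrictions of $(1-\E_i)F$ to lines in direction $i$. The coefficients do not depend on $F$, and have total absolute value at most $2^N$.}
\smallskip

Call $F$ \emph{tame} if $|F|\le1$ and, on each line in each of the $N$ directions, $F$ is constant outside $O(1)$ points. Write $\la b_S\ra=\max_{i\in S}\la b_i\ra$, with the value $1$ when $S$ is empty.

\begin{lemma}\label{tame}
If $F$ is tame, then for every $S$
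\[
\sum_{b_S}|F_S(b_S)|\,\la b_S\ra^{1/2}\prod_{i\in S}\la b_i\ra^{-1}\ll1 .
\]
In particular, $\Sigma(F,\bI)\ll1$.
\end{lemma}

\begin{proof}
We may assume that $S$ is not empty. On a line in direction $i$ we have $F=c+h$, with $c$ constant and $\|h\|_1\ll1$. So $(1-\E_i)F=h-\E_ih$ has $\ell^1$ norm $O(1)$ on the line. By $(*)$, $\sum_{b_i}|F_S(b_S)|\ll1$ for each $i\in S$.

On the part of the sum where $\la b_S\ra=\la b_i\ra$, the weight is at most
\[
\prod_{j\in S\setminus\{i\}}\la b_j\ra^{-1-1/(2N)}.
\]
Sum over $b_i$ first. What remains is a product of convergent series. The last assertion follows from \eqref{hoeff}.
\end{proof}

\subsection{Proof of part (1)}
By \eqref{reduce} and \S4.2, it suffices to prove the following.

\begin{lemma}\label{nonexc}
Let $r$ be extremal. Unless $\rho$ is exceptional and $r=l$, we have $\Sigma(F_r,\bI)\ll1$.
\end{lemma}

\begin{proof}
A matrix whose entries are polynomials of bounded degree in one variable has constant rank outside $O(1)$ points, as one sees from a largest non-zero minor. The type of $B$ is determined by the ranks of $B,\dots,B^n$. So the indicator function of the matrices of a given type is tame. If $d(\rho_r)=1$, our hypothesis and \S2.2 show that $\rho_r$ is trivial. Then $F_r$ is such an indicator function, and Lemma \ref{tame} applies.

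Suppose that $d(\rho_r)>1$, so that $s=n-j_r\ge2$. Let $\omega$ be the central character of $\rho_r$. For $a\ne0$, let $\delta_a$ be the indicator function of the class of $a1_s\oplus J_{\mu^{(r)}}$. It is tame, since this class is determined by the type of $B$ and the rank of $B-a$. Lemma \ref{gluck} gives
\[
F_r=F+O(p^{-1/(2N)}),\qquad F=\sum_{a\ne0}\overline\omega(a)\delta_a .
\]
Suppose that a line contains matrices $B$ and $B'$ with $\delta_a(B)=\delta_{a'}(B')=1$. The difference $B-B'$ has rank at most one, and the $a$-eigenspace of $B$ has dimension $s\ge2$. So $a$ is an eigenvalue of $B'$, and $a=a'$. Thus on each line $F$ is a multiple of a single $\delta_a$, and $F$ is tame. Now apply Lemma \ref{tame} to $F$ and \eqref{trivial} to the error.
\end{proof}

\subsection{Proof of part (2)}
Only the upper bound for $m=1$ remains. By \eqref{reduce} and Lemma \ref{nonexc}, we must show that $\Sigma(F_l,\bI)\ll\Delta(\chi)$. We first claim that, for any interval $I$,
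\begin{equation}\label{mixed}
p^{-1/2}\sum_{x\in I}\chi(x)e_p(cx)\ll\Delta(\chi)+\log(2\la c\ra)\ll\la c\ra^{1/2}\Delta(\chi).
\end{equation}
By \eqref{abelian}, we have to bound $\sum_b\overline\chi(b)w_I(b-c)$. We have $v(b)\ll\la b\ra^{-1}$, and $v(b-c)-v(b)\ll|c|/|b|^2$ for $|b|>2|c|$. Hence $\sum_b|v(b-c)-v(b)|\ll\log(2\la c\ra)$. By \eqref{w2}, it is therefore enough to bound $\sum_b\overline\chi(b)v(b)e_p(-bx)$ for every $x$. This is the average of $\sum_b\overline\chi(b)w_{[x,x')}(b)$ over $x<x'\le x+p$. By \eqref{abelian} it has absolute value at most $\Delta(\chi)$, which proves \eqref{mixed}.

As $m=1$, we have $F_l(B)=\overline\chi(\tr B)Z(B)$, where $Z$ is the indicator function of type $\lambda'$. Decompose $Z=\sum_SZ_S$. Fix $S$ and $b_S$, and let $c$ be the sum of the diagonal entries belonging to $S$. Insert
\[
\overline\chi(\tr B)=G(\chi)^{-1}\sum_x\chi(x)e_p(x\tr B)
\]
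and sum over the entries outside $S$ against their weights. The result is either zero or $G(\chi)^{-1}\sum_x\chi(x)e_p(cx)$, with $x$ restricted to an intersection of at most $n$ intervals modulo $p$. Such an intersection is a disjoint union of at most $n$ intervals. By \eqref{mixed}, the result is $O(\la b_S\ra^{1/2}\Delta(\chi))$. Lemma \ref{tame}, applied to $Z$, completes the proof. \qed

\subsection{Proof of part (3)}
Fix an exceptional family, and write $F^\chi$ for $F_l$. Then $F^\chi(B)=\overline\chi(D_m(B))Z(B)$, where $Z$ is as above and $D_m(B)$ is the sum of the principal $m\times m$ minors of $B$. The polynomial $D_m$ has degree at most one in each entry, and $Z$ is tame. So on a line in direction $i$, with coordinate $b$, we have
\begin{equation}\label{line}
(1-\E_i)F^\chi=\epsilon\,\overline\chi(ub+u')+h_\chi(b),\qquad\|h_\chi\|_1\ll1,
\end{equation}
where $\epsilon\in\{0,1\}$, $u\ne0$ and $u'$ do not depend on $\chi$.

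For a family $f=(f_\chi)$ of functions on $\F_p$ and $Y\ge2$, define the seminorm
\[
[f]_Y=\Bigl(\frac1p\sum_{\chi\ne1}\max_I\Bigl|\sum_{|b|\ge Y}f_\chi(b)w_I(b)\Bigr|^4\Bigr)^{1/4}.
\]
We claim that the family \eqref{line} has $[\,\cdot\,]_Y\ll Y^{-1/4}$. This is clear for $h_\chi$. For the other term, use \eqref{w2} and divide the sum into dyadic ranges. This leads to sums
\[
P_\chi(\alpha)=\sum_bv(b)\overline\chi(ub+u')e(b\alpha)
\]
over integers $b$ of one sign with $Y'\le|b|<\min(2Y',p/2)$. As $P_\chi^2$ has $O(Y')$ frequencies, Cauchy's inequality gives $\max_\alpha|P_\chi|^4\ll Y'\int_0^1|P_\chi|^4\,d\alpha$. When this is averaged over all $\chi$, only the quadruples with
\[
b_1+b_2=b_3+b_4,\qquad(ub_1+u')(ub_2+u')\equiv(ub_3+u')(ub_4+u')\pmod p
\]
survive. These satisfy $b_1b_2\equiv b_3b_4$, so that $\{b_1,b_2\}=\{b_3,b_4\}$. The average of $\max_\alpha|P_\chi|^4$ is therefore $O(1/Y')$. The claim follows on summing over $Y'=Y,2Y,\dots$.

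By $(*)$, the same bound holds for the restrictions of the functions $F^\chi_S$ to a line in a direction $i\in S$. Take $Y=e^{2T}$. In \eqref{hoeff}, the terms with $\la b_S\ra<Y$ contribute $O(T^N)$. Divide the other terms according to the first $i\in S$ with $\la b_i\ra=\la b_S\ra$. When the other entries are fixed, $b_i$ then runs over a range $|b_i|\ge Y_1$, where $Y_1\ge\max(Y,\la b_{S\setminus\{i\}}\ra)$. By Minkowski's inequality, the contribution of these terms, maximized over $\bI$, has $L^4$ mean over $\chi$
\[
\ll\sum_{b_{S\setminus\{i\}}}\max(Y,\la b_{S\setminus\{i\}}\ra)^{-1/4}\prod_{j\in S\setminus\{i\}}\la b_j\ra^{-1}\ll Y^{-1/8}.
\]
So this contribution is at most $1$ for all but $O(pY^{-1/2})=O(pe^{-T})$ characters. Together with \eqref{reduce} and Lemma \ref{nonexc}, this finishes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{uniform}}
Cuspidal representations give the lower bound. For the upper bound, let $r$ be extremal, with $r=l$ if $\rho$ is exceptional. Put $j=j_r\le k$. By \eqref{Cr} and \eqref{dim},
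\[
\Gamma(\rho)\ll p^{(n^2+j^2+(n-j)(n-j-1))/2}=p^{n^2-n/2-j(n-j-1/2)}.
\]
If $0<j<n$, the saving of at least $p^{1/2}$ absorbs any logarithms. If $j=0$, then either $\rho$ is not exceptional, and the displayed bound suffices, or $\rho=\chi\circ\det$ and $\cM(\rho)\ll p^{n^2/2}(\log p)^N$. If $j=n$, then $\rho$ is not exceptional, and $\|\lambda\|^2\le(n-1)^2+1$ because $\rho$ is non-trivial. In this case \eqref{Cr} gives $\Gamma(\rho)\ll p^{n^2-n+1}\le p^{n^2-n/2}$. \qed

\section{Characters of the determinant: Proof of Theorem \ref{main2}}

Let $n=2$. If $k=0$, then $\Gamma(\rho)=d(\rho)p^2$, and $\rho$ is exceptional only when $\rho=\chi\circ\det$. If $k=1$, then $\rho=I_{\chi,1}$ is exceptional, with $m=1$ and $\Gamma(\rho)\asymp p^{5/2}$. For the Steinberg representation, $\theta(\rho)=1$ and $\Gamma(\rho)=p^3$. So Theorem \ref{main} gives all of Theorem \ref{main2} except the upper bound in part (1).

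That bound rests on the following estimate, in which no character appears. The notation of this section is independent of the preceding ones.

\begin{proposition}\label{det}
For $P\ge100$ and all real $\alpha,\beta,\gamma,\delta$,
\begin{equation}\label{detsum}
\sum_{0<|k|\le P}\Biggl|\sum_{\substack{ad+bc=k\\ abcd\ne0}}\frac{e(a\alpha+b\beta+c\gamma+d\delta)}{abcd}\Biggr|\ll(\log P\log\log P)^2 ,
\end{equation}
where all the variables of summation are integers.
\end{proposition}

\subsection{Deduction of the theorem}
For an interval $I$, let $\phi$ be the piecewise linear function on $\R/\Z$ which interpolates the indicator function of $I$ modulo $p$ at the points $x/p$. It has total variation at most $2$. Its Fourier coefficients satisfy $|\hat\phi(0)|\le1$, $\sum_b\hat\phi(b)=\phi(0)$, and
\[
\hat\phi(b)=\frac1{2\pi ib}\int e(-b\alpha)\,d\phi(\alpha)\ll\min(|b|^{-1},pb^{-2})\qquad(b\ne0).
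\]
Apply this to the four sides of $\bI$. By \eqref{Fsigma},
\[
|S(\chi\circ\det,\bI)|=p^2\Bigl|\sum_{a,b,c,d\in\Z}\overline\chi(ad-bc)\hat\phi_1(a)\hat\phi_2(b)\hat\phi_3(c)\hat\phi_4(d)\Bigr| .
\]
Since $\sum_{ad=0}\hat\phi_1(a)\hat\phi_4(d)\ll1$, the terms with $ad=0$ contribute $O((\log p)^2)$ to the sum. The same is true of those with $bc=0\ne ad$. If $|ad-bc|>2p^4$, then one variable exceeds $p^2$ in absolute value, and these terms contribute $O(1)$. In the remaining terms we insert the integral formula for $\hat\phi_i$, change the sign of $b$, and apply Proposition \ref{det} with $P=2p^4$. This proves the theorem.

\subsection{Partial fractions}
We now prove Proposition \ref{det}. Put $L=\log P$ and $\ell=\log L$. Let $\tau$ be the divisor function, and $\|\cdot\|$ the distance to the nearest integer. For $u\ne0$ let
\[
t_1(u)=\sum_{ad=u}e(a\alpha+d\delta),\qquad t_2(u)=\sum_{bc=u}e(b\beta+c\gamma),
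\]
and put $t_1(0)=t_2(0)=0$. The inner sum in \eqref{detsum} is the sum of $t_1(u)t_2(v)/(uv)$ over $u+v=k$ with $uv\ne0$.

Let $K\le|k|<2K$, where $K\le P$ is a power of two, and put $X=KL^{20}$. The terms with $\max(|u|,|v|)>X$ have $|u|,|v|>X/2$. They contribute $O(\sum_{v>X/2}\tau(v)^2v^{-2})=O(L^3/X)$ for each $k$, which is negligible. For $K\le2L^{20}$, the other terms contribute $O(\ell^4)$ in all, by a trivial estimate. So assume that $K>2L^{20}$, and hence that $\sqrt{2X}\le K$.

In the terms with $|u|,|v|\le X$ we use $k/(uv)=1/u+1/v$. In the part containing $1/v$ we drop the condition $|u|\le X$. This adds $O(K)$ terms with $|u|,|v|\asymp X$. By H\"older's inequality their sum is
\[
\ll X^{-1}K^{1/2}\Bigl(\sum_{v\le2X}\tau(v)^4\Bigr)^{1/2}\ll(KL^{15}/X)^{1/2}\ll1 .
\]
The part containing $1/u$ is symmetric. Put $f(v)=t_2(v)/v$ for $0<|v|\le X$, and $f(v)=0$ otherwise, and write $\|F\|_K=K^{-1}\sum_{|k|\le2K}|F(k)|$. It now suffices to show that
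\begin{equation}\label{goal}
\sum_K\|t_1*f\|_K\ll L^2\ell^2,
\end{equation}
where $*$ is additive convolution. Only the values $t_1(u)$ with $|u|\le2X$ are involved.

\subsection{Removal of the extreme ranges}

\begin{lemma}\label{hilbert}
Let $1\le D\le K$. Suppose that $\psi(0)=0$, and that $|\psi(u)|\le\#\{d\mid u:D\le d<2D\}$ for $u\ne0$. If $b\ne0$ and $0\le Y<Y'\le X/|b|$, then, uniformly in $\gamma$,
\[
\Bigl\|\sum_{Y<|c|\le Y'}\frac{e(c\gamma)}c\,\psi(\cdot-bc)\Bigr\|_K\ll\ell .
\]
\end{lemma}

\begin{proof}
Every translate of $\psi$ has $\|\cdot\|_K\ll1$. So the terms with $|bc|>K$ contribute $O(\log(X/K))=O(\ell)$. The other terms involve only $|u|\le3K$. In this range
\[
\sum|\psi(u)|\ll K,\qquad\sum|\psi(u)|^2\ll K\sum_{D\le d,d'<2D}\frac1{[d,d']}\ll KL .
\]
With $r=1+1/\ell$, H\"older's inequality gives $\sum|\psi(u)|^r\ll K$.

By the theorem of M.~Riesz, convolution with $1/c$ ($c\ne0$) has norm $O(1/(r-1))$ on $\ell^r(\Z)$ for $1<r\le2$. The same is true of its modulations, and so of their average $(1-|c|/Y)_+e(c\gamma)/c$. This kernel differs by $O(1)$ in $\ell^1$ from the sharp truncation at $|c|\le Y$, so the bound also holds for sharp truncations. Apply it on each residue class modulo $b$. The remaining sum has $\ell^r$ norm $O(\ell K^{1/r})$, and H\"older's inequality finishes the proof.
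\end{proof}

Divide the pairs $(a,d)$ according to the dyadic range of $\min(|a|,|d|)\le\sqrt{2X}$. This writes $t_1$ as a sum of $O(L)$ bounded multiples of functions $\psi$ as in Lemma \ref{hilbert}. Put $R=L^{30}$. In the terms of $f$ with $\min(|b|,|c|)\le R$, we sum over the small variable trivially and apply the lemma to the other. These terms contribute $O(L\ell^2)$ to $\|t_1*f\|_K$, which is acceptable. So we may replace $f$ by the part $f^*$ in which $|b|,|c|>R$.

From now on $D$ runs over the powers of two with
\begin{equation}\label{Drange}
L^2\le D\le\sqrt K/L .
\end{equation}
Let $\mathcal D$ be the union of the ranges $D\le|d|<2D$. If neither $a$ nor $d$ lies in $\mathcal D$, then $\min(|a|,|d|)$ lies in one of $O(\ell)$ dyadic ranges. Summing trivially over $b$ and applying the lemma to $c$, we see that these pairs also contribute $O(L\ell^2)$.

The other pairs are counted by the sum over $d\in\mathcal D$, $a\in\Z$, plus the sum over $a\in\mathcal D$, $d\in\Z$. This introduces $O(K/L^2)$ surplus pairs, namely those with both variables in $\mathcal D$ or with $ad=0$. They contribute $O(1)$, since $\|f^*\|_1\ll L^2$. By symmetry in $a$, $d$ and their signs, \eqref{goal} is reduced to
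\begin{equation}\label{goal2}
\sum_{K,D}\|T_D*f^*\|_K\ll L^2\ell^2,\qquad T_D(u)=\sum_{\substack{D\le d<2D\\ d\mid u}}e(d\delta+u\alpha/d).
\end{equation}

\subsection{An exponential sum}
Put
\[
V(\xi)=\sum_vf^*(v)e(-v\xi)=\sum_{\substack{|b|,|c|>R\\|bc|\le X}}\frac{e(b\beta+c\gamma-bc\xi)}{bc}.
\]
Let $Q=L^{15}$. For each $\xi\in\R/\Z$, use Dirichlet's theorem to fix a representation $\xi=h/q+\eta$ with $0\le h<q\le Q$, $(h,q)=1$ and $|\eta|\le1/(qQ)$.

\begin{lemma}\label{V}
We have $V(\xi)\ll L/q$. If $q\le L^2$, then also $V(\xi)\ll1/q+|\eta|KL^{21}$.
\end{lemma}

\begin{proof}
We use the standard estimate
\begin{equation}\label{sine}
\sum_{Y<|c|\le Y'}\frac{e(c\theta)}c\ll\min\Bigl(1,\frac1{Y\|\theta\|},Y'\|\theta\|\Bigr).
\end{equation}
It bounds the sum over $c$ in $V(\xi)$ by $\min(1,(R\|\gamma-b\xi\|)^{-1})$. Since $|\eta|\le q^{-2}$, the sum of this quantity over any $q$ consecutive values of $b$ is $\ll1+q\log(2q)/R\ll1$. As $|b|>R\ge q$, the first bound follows.

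Now let $q\le L^2$. Since $V'\ll XL=KL^{21}$, it suffices to show that $V(h/q)\ll1/q$. For $b$ outside one class $b_0\pmod q$ we have $\|\gamma-bh/q\|\ge1/(2q)$. These $b$ contribute $O(Lq/R)=O(1/q)$.

For $b\equiv b_0$, the sum over $c$ is $s(X/|b|)$, where $s(y)=\sum_{R<|c|\le y}e(c\theta)/c$ and $\theta=\gamma-b_0h/q$. We may assume that $\theta\notin\Z$, since otherwise $s=0$. With $y_0=\max(R,\|\theta\|^{-1})$, \eqref{sine} gives $s(\infty)\ll1$ and
\[
s(y)=s(\infty)\mathbf 1_{y\ge y_0}+O(\min(y/y_0,y_0/y)).
\]
The error contributes $O(1/q)$, because $\sum_{b\equiv b_0}1/|b|\ll1/q$ on each dyadic range above $R$. In the main term we detect the congruence with additive characters. By \eqref{sine}, the main term contributes
\[
\ll\frac1q\sum_{x\bmod q}\min\Bigl(1,\frac1{R\|\beta+x/q\|}\Bigr)\ll\frac1q .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{det}}
Let $\Omega$ be the set of pairs $(d,\xi)$ with $D\le d<2D$, $\xi\in\R/\Z$ and $d\xi\equiv\alpha\pmod1$. Detecting the condition $d\mid u$ with additive characters, we find that
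\[
(T_D*f^*)(k)=\sum_{(d,\xi)\in\Omega}\frac{e(d\delta)}dV(\xi)e(k\xi).
\]
For $\Xi\subseteq\Omega$, let $\mathcal N(\Xi)$ be the number of pairs of elements $(d,\xi),(d',\xi')$ of $\Xi$ with $\|\xi-\xi'\|\le1/K$. Apply Cauchy's inequality in $k$, and majorize the indicator function of $[-2,2]$ by a non-negative Schwartz function whose Fourier transform is supported in $[-1,1]$. By Poisson summation, the contribution of $\Xi$ to $\|T_D*f^*\|_K$ is
\begin{equation}\label{sieve}
\ll D^{-1}\mathcal N(\Xi)^{1/2}\max_\Xi|V| .
\end{equation}
For $(d,\xi)\in\Omega$ put $j=qd\eta$. Then $j\in q\alpha+\Z$ and $|j|\le J:=2D/Q$. We divide $\Omega$ into three parts, and write $g=(d,d')$.

\smallskip
\noindent\emph{Case 1: $q>L^2$.}
For given $d,d'$, the difference $\xi-\xi'$ runs $g$ times over a coset of the subgroup of order $dd'/g$ of $\R/\Z$. Since $D^2\le K$, this gives $\mathcal N(\Omega)\ll\sum_{d,d'}g\ll D^2L$. Also $V(\xi)\ll1/L$ in this case. So \eqref{sieve} is $O(1)$, and the total over $K$ and $D$ is $O(L^2)$.

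\smallskip
\noindent\emph{Case 2: $q\le L^2$ and $|j|\ge1/2$.}
Fix $h/q$, and let $\Xi$ be the corresponding set. Its elements are determined by $(d,j)$, and we may assume that $J\ge1/2$. A pair counted by $\mathcal N(\Xi)$ satisfies $|j/d-j'/d'|\le q/K\le D^{-2}$, by \eqref{Drange}. Thus $|jd'-j'd|\le4$.

First suppose that $g\le D/J$. Fix $g$, $j$ and $j'$, where by symmetry $|j'|\le|j|$. The fraction $d'/d$ has reduced denominator less than $2D/g$, and lies within $4/(|j|D)$ of $j'/j$. So there are $O(1+D/(|j|g^2))$ choices of $(d,d')$. Summing over the $O(|j|)$ values of $j'$, and then over $j$ and $g$, gives $O(JD)$.

Next suppose that $g>D/J$. There are $O(D^2/g^2)$ choices of $(d,d')$. For each of them, $jd'-j'd$ lies in a fixed coset of $\Z$, so it takes $O(1)$ values. Each value arises from $O(Jg/D)$ pairs $(j,j')$. Summing over $g$ gives $O(JDL)$.

Hence $\mathcal N(\Xi)\ll D^2L/Q$, and \eqref{sieve} is $O(L^{3/2}Q^{-1/2})=O(L^{-6})$. The total over $h$, $q$, $K$ and $D$ is $O(1)$.

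\smallskip
\noindent\emph{Case 3: $q\le L^2$ and $|j|<1/2$.}
Again fix $h/q$. Now $j$ depends only on $q$ and $\alpha$, and the relation $dh+j\equiv q\alpha\pmod q$ confines $d$ to one class modulo $q$. Put $y=K|j|/(qD)$, so that $|\eta|\le y/K$. (If $y=0$, we read $1/y$ as $\infty$.) A pair counted by $\mathcal N(\Xi)$ has $|d-d'|\le4D/y$. As $q\le D$, we get
\[
\mathcal N(\Xi)\ll\frac Dq\Bigl(1+\frac Dq\min(1,1/y)\Bigr).
\]
By Lemma \ref{V}, $\max_\Xi|V|\ll\min(L/q,\,1/q+yL^{21})$. Therefore \eqref{sieve} is
\[
\ll\frac1{q^2}\Bigl(1+L(q/D)^{1/2}+L\min(1,y^{-1/2},yL^{22})\Bigr).
\]
The sum of $(q/D)^{1/2}$ over $D$ is $O(1)$. For fixed $D$, the number $y$ is zero or runs through a geometric progression as $K$ varies, so the sum of the last minimum over $K$ is $O(\ell)$. The total over $K$ and $D$ is thus $O(L^2\ell/q^2)$. Summing over $h$ and $q\le L^2$ gives $O(L^2\ell^2)$.

\smallskip
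The three cases prove \eqref{goal2}, and with it Proposition \ref{det} and Theorem \ref{main2}. \qed

\end{document}
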